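# The ideal glass transition of the plaquette ferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ferromagnetic three-spin model with four plaquettes per spin is a standard mean field example of a glass that creates its own disorder. Its glass transition has been known since 2001 from a replica computation. This paper proves that the non-magnetized phase does have a transition, exactly at the Kauzmann temperature of the corresponding spin glass. The transition is of second order, with a downward jump of the specific heat. The proof covers all interactions of $p\ge3$ spins and all even connectivities $k>p$.

---

A liquid that fails to crystallize ends up as a glass, although nothing in its Hamiltonian is random. The theory often used to describe it comes from discontinuous spin glasses, where randomness is put in by hand. Mézard's review [1] connects the two through the example

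$$H=-\sum_{a=1}^{M}s_a,\qquad s_a=\prod_{i\in a}s_i,\qquad s_i=\pm1 .$$

Each plaquette $a$ contains $p$ of the $N$ spins and each spin lies in $k$ plaquettes, so $M=kN/p$. The hypergraph is drawn from the configuration model, and $N$ is even. The case displayed in [1] is $p=3$, $k=4$. There is no frustration, and no disorder at any finite scale. The state $s_i=1$ is the crystal, and the sector of zero magnetization is the supercooled liquid. Three questions arise about this liquid.

- Does its free energy have a true singularity?
- Is the singularity at the same temperature as in the spin glass, where each $s_a$ carries a random sign $J_a$?
- Is the transition of the expected type, and is the liquid still long-lived there?

Franz, Mézard, Ricci-Tersenghi, Weigt and Zecchina [2] found a replica symmetry breaking saddle point common to both models, with $T_K=0.660(5)$ for $p=3$, $k=4$. It is even under spin reversal and locally stable against odd perturbations. Their computation does not exclude other saddle points.

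The transition has since been located rigorously for random signs [3,4], under convexity hypotheses that ferromagnetic couplings violate. The recent proofs of the Mézard–Parisi formula [5] also rely on convexity for their upper bound. For ferromagnetic couplings, Placke et al. [6] prove that the Gibbs measure shatters when $p$ is large and no plaquette is redundant. The latter condition excludes $k>p$ and makes the free energy analytic. For $p=2$ the analogous comparison is the Zdeborová–Boettcher conjecture [7], and the zero-magnetization free energy is known at high temperature [8]. I know of no earlier proof that answers the questions above.

Let us state the result. Put $\theta=\tanh\beta$ and

$$Z_F=2^{-N}\!\!\sum_{s:\ \sum_i s_i=0}\ \prod_a(1+\theta s_a),\qquad Z_{SG}=2^{-N}\sum_s\prod_a(1+\theta J_as_a).\tag{1}$$

For either model, $\Delta=-N^{-1}\mathbb E\ln Z$ is $\beta$ times the excess of the free energy density over the paramagnetic one, which is given by $-\beta f=\ln2+(k/p)\ln\cosh\beta$.

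The only substantial outside input is the mutual information formula of [4]. With $\Lambda(y)=y\ln y$, for constant degrees it reads

$$\lim_N N^{-1}\mathbb E[Z_{SG}\ln Z_{SG}]=K(\beta):=\sup_\nu B(\nu,\theta),$$

$$B=\mathbb E\Lambda\Big(\frac12\sum_{\sigma=\pm1}\prod_{a=1}^k\big(1+\sigma\theta J_a\mu_{a,1}\cdots\mu_{a,p-1}\big)\Big)-\frac{k(p-1)}p\,\mathbb E\Lambda(1+\theta J\mu_1\cdots\mu_p).\tag{2}$$

Here $\nu$ runs over the laws of mean zero on $[-1,1]$, the $\mu$'s are independent with law $\nu$, and the $J$'s are independent uniform signs. By concentration, it makes no difference whether repeated incidences are allowed. The Kauzmann point of the spin glass is $\beta_K=\inf\{\beta:K(\beta)>0\}$. Put $q_0=p/(4k)$.

**Theorem.** *Let $p\ge3$ and let $k>p$ be even. Then $0<\beta_K<\infty$, and the following hold as $N\to\infty$.*

**(a)** *At every temperature, $\Delta_F\le\Delta_{SG}+o(1)$ and $N^{-1}\mathbb E[Z_F\ln Z_F]/\mathbb EZ_F\to K(\beta)$.*

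**(b)** *For $\beta\le\beta_K$, $\Delta_F\to0$. For $\beta>\beta_K$, with $c>0$ uniform on bounded intervals,*
$$c(\beta-\beta_K)^2-o(1)\le\Delta_F\le\frac k{2p}(\beta-\beta_K)^2+o(1).$$

**(c)** *Let $\beta\le\beta_K$, and let $R$ be the overlap of two independent Gibbs samples of zero magnetization. With high probability over the hypergraph:*

- *for each $\eta>0$, the event $\eta\le|R|\le q_0$ has exponentially small probability;*
- *the event $|R|>q_0$ has exponentially small probability if $\theta^2<p/(2k)$, and probability $e^{-o(N)}$ if $\beta=\beta_K$.*

**(d)** *Let $\beta<\beta_K+q_0\sqrt{p/(2k)}$. Start the unconstrained Glauber dynamics from the Gibbs measure at zero magnetization. With high probability the magnetization stays below $q_0$ in absolute value for $e^{cN}$ steps.*

By (b), energy and entropy are continuous at $T_K$, and the specific heat, measured by second differences of the free energy, drops by a finite amount. By (c), the overlap of two replicas with an infinitesimal attraction in $|R|$, the type of order parameter proposed in [1], can leave zero only by a jump, and has done so by $T_K$. By (d), the transition takes place inside a metastable phase of exponential lifetime.

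The main idea is to interpolate on the sites instead of the plaquettes. Cut every spin into two halves and join them again by a rigid bond. Positive bonds give the ferromagnet, and negative bonds turn out to give the spin glass. Along this path the odd order parameters enter as squares, whatever the parity of $p$. For $p\ge3$ they are either zero or bounded away from zero, and an entropy inequality forbids a jump between these two possibilities.

Three tools are borrowed: interpolation with a few unmatched half-edges [9], pinning [10], and the comparison of planted and unplanted ensembles [11,3]. Below, $c$ and $C$ are positive constants, locally uniform in $\beta$.

*Slots and junctions.* Write $k=2\ell$. Give each of the $L=kN$ corners of the plaquettes, called slots, its own spin $x_j$, with probability weight

$$w(x)=2^{-L}\prod_a\Big(1+\theta\prod_{j\in a}x_j\Big).$$

A junction is an ordered $k$-tuple $e$ of slots, of type $+$ or $-$. It requires its first $\ell$ slots to carry a common spin $\sigma$, and its last $\ell$ slots to carry $\pm\sigma$ according to its type. Let $\chi_\pm(x_e)$ be $2^{k-1}$ times the indicator of this constraint.

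For $n=(n_+,n_-)$ with $|n|=n_++n_-\le N$, let $P_n$ be the uniform law on lists $G$ of $n_+$ positive and $n_-$ negative disjoint junctions. The remaining slots are called free. With $S=\sum_jx_j$, define

$$Z(G)=\sum_xw(x)\,e^{-(1+\beta)|S|}\prod_{e\in G}\chi(x_e).$$

The case $n=(N,0)$ is the ferromagnet with a penalty on its magnetization. One spin flip changes a ferromagnetic weight by a factor at most $e^{2k\beta}$. Counting flips between adjacent sectors therefore bounds the sector $\sum s_i=t$ by $e^{k\beta|t|}Z_F$. Since $S=kt$, we get $Z_F\le Z\le2Z_F$ in this case.

Flipping a free slot has bounded cost. Hence adding a junction, removing one, or transposing two slots changes $\ln Z$ by $O(1)$. By Azuma's inequality, $\ln Z$ has Gaussian concentration under $P_n$.

The planted law $\hat P_n(G,x)$ is proportional to $P_n(G)$ times the summand of $Z(G)$. Put $K_N(n)=N^{-1}\hat{\mathbb E}\ln Z$.

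Fix $x$, with $L_+$ positive spins, and fix the junction spins $\sigma$, which require $L'$ positive slots in total. The corresponding contribution to $\mathbb E\prod\chi$ is

$$2^{(k-1)|n|}\binom{L-k|n|}{L_+-L'}\Big/\binom L{L_+}\ \le\ 2^{-|n|}(L+1)\,e^{|S|}.\tag{3}$$

Thus $\mathbb EZ\le L+1$. Call profile the numbers of plaquettes with each spin pattern and of junctions with each type and spin. A feasible profile within $O(1)$ of the mean profile contributes at least $N^{-C}$ to $\mathbb EZ$, by Stirling's formula. Consequently $\hat P_n(x,\sigma)\le N^Cw(x)2^{-|n|}$.

Given $(x,\sigma)$, $G$ is a uniform spin-preserving matching. Two such matchings whose profiles are at distance $d$ can be coupled, after relabelling, to differ by $O(d)$ transpositions. Hoeffding's inequality for the profile and Azuma's for the matching give

$$\hat P_n\big(|\ln Z-NK_N(n)|>\epsilon N\big)\le N^Ce^{-c\epsilon^2N}.\tag{4}$$

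For $m\le n$, let $G_m$ consist of the first $m_\pm$ junctions of each type in a sample of $\hat P_n$, and let $Q$ be the law of $(G_m,x)$. Apply (3) to the free slots of $G_m$, whose total spin is $S_{\rm f}$. This gives $dQ/d\hat P_m\le N^Ce^{|S_{\rm f}|}$. Since $\mathbb E|S_{\rm f}|=o(N)$, the relative entropy of $Q$ with respect to $\hat P_m$ is $o(N)$. Together with (4), this yields, in $L^1(Q)$,

$$\ln Z(G_m)=NK_N(m)+o(N),\qquad\ln\frac{Q(G_m)}{P_m(G_m)}=NK_N(m)+o(N).\tag{5}$$

In particular $K_N$ is Lipschitz in $m/N$, up to $o(1)$.

*Negative junctions produce the spin glass.* Assume $n_+\le N/(2k)$, and let $\tilde Z$ be $Z$ without the penalty. Regard junctions and free slots as sites. On the slots of site $i$ write $x_j=\gamma_js_i$, where $\gamma$ is the imposed pattern times an independent uniform sign. Forgetting the order within junctions leaves a hypergraph $G^\circ$ with couplings $J_a=\prod_{j\in a}\gamma_j$. Then $\tilde Z$ is its spin glass partition function, normalized as in (1).

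Given $G^\circ$, the density of $J$ with respect to uniform signs is

$$\sum_A\ \prod_{a\in A}J_a\ \prod_i\kappa_i(A).$$

Here $A$ runs over sets of plaquettes, and $\kappa_i(A)$ is the mean of the product of the $\gamma_j$ over the slots of $i$ that lie in $A$. Sum $|\kappa_i|$ over subsets of the slots of $i$, with weight $y$ per slot. The result is

- $1$ for a free slot;
- $(1+y^2)^\ell$ for a negative junction, because $\prod_j(1+y\gamma_j)=(1-y^2)^\ell$;
- $\frac12[(1+y)^k+(1-y)^k]$ for a positive junction.

Take $|A|=\xi M$ and $y^2=\xi/(1-\xi)$, and let $h$ be the binary entropy. The third expression is at most

$$(1+y^2)^\ell\cosh\big(2\ell\sqrt{\xi(1-\xi)}\big)\le(1+y^2)^\ell e^{\ell^2h(\xi)}.$$

The slots of $A$ fall on a uniform subset of size $\xi L$. Bounding the coefficient of $y^{\xi L}$, we obtain

$$\mathbb E\sum_{|A|=\xi M}\prod_i|\kappa_i(A)|\le(L+1)\,e^{h(\xi)(M-L/2+\ell^2n_+)}\le(L+1)\,e^{-Lh(\xi)/24}.$$

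It follows that $\mathbb E\tilde Z\le N^C$. It also follows that, for each $\eta\in(0,1/2)$, the density of $J$ is at most $2e^{Mh(\eta)}$ plus a function of $G^\circ$ with exponentially small mean.

With uniform signs, $\mathbb E_J\tilde Z=1$ and $\ln\tilde Z$ has Gaussian concentration. It also has Gaussian concentration after reweighting by $\tilde Z$, since a gauge transformation turns the reweighted law into independent signs of mean $\theta$. Taking $\eta$ small, these exponentially small deviation bounds carry over to our couplings.

There are two consequences. For $n=(0,N)$ the constraints force $S=0$, so that

$$-N^{-1}\mathbb E\ln Z=\Delta_{SG}+o(1).\tag{6}$$

Next, $\hat P_n(G)\le N^C\tilde Z(G)P_n(G)$ and $\hat P_n(Z<e^{-\epsilon N}\tilde Z)\le N^Ce^{-\epsilon N}$. So $K_N(n)$ agrees, up to $o(1)$, with the reweighted mean of $N^{-1}\ln\tilde Z$ for uniform signs:

$$\text{for }n_+\le N/(2k),\ K_N(n)\text{ depends only on }|n|\text{ up to }o(1),\ \text{ and }K_N(0,N)\to K(\beta).\tag{7}$$

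*The inequality between free energies.* When $|n|=N$, build $G$ in two stages. First group the slots into $2N$ halves of $\ell$ slots, each half $b$ having a common spin $t_b$. Then match the halves uniformly, with factors $1\pm t_bt_{b'}$.

Omit $r=\lceil\sqrt N\rceil$ bonds, which changes $\ln Z$ by $O(r)$. Turn the others from negative to positive, one at a time. Given everything else, the bond being changed is a uniform pair among $2r+2$ unmatched halves. The change of $\ln Z$ is

$$2\sum_{d\ \rm odd}\frac{\langle t_bt_{b'}\rangle^d}{d},$$

where the average is taken without this bond.

Entrywise powers of a correlation matrix are positive semidefinite with unit diagonal. Their off-diagonal mean is therefore at least $-1/(2r+1)$. Also $|\langle t_bt_{b'}\rangle|\le1-c$, since an unmatched half can be flipped at bounded cost. Each step thus increases $\mathbb E\ln Z$ by at least $-C(\ln r)/r$. Summing and using (6) gives $\Delta_F\le\Delta_{SG}+o(1)$.

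*Monotonicity in the planted ensemble.* The second half of (a) is the core of the proof. Pass to a subsequence along which $K_N(zN)$ converges uniformly to a Lipschitz function $\Phi(z)$, on the triangle $z_\pm\ge0$, $|z|\le1$. We must show that $\Phi(1,0)=\Phi(0,1)$.

Sample from $\hat P_n$ with $|n|=N$, and reveal the junctions progressively. Reveal also the spins at independent uniform slots, whose number is uniform in $\{0,\dots,\lfloor\sqrt N\rfloor\}$. Call this extra information $Y$. Conditioning on $Y$ changes log-probabilities of $G_m$ by $O(\sqrt N)$ in $L^1$. By (5), the conditional entropy is

$$H(G_m|Y)=k|m|\ln L-N\,U(m/N)+o(N),\qquad U(z)=\Phi(z)-k\int_0^{|z|}\ln(1-t)\,dt .$$

Junctions of a given type are exchangeable, and conditioning reduces entropy. So the increments of $H(G_m|Y)$ decrease in both $m_+$ and $m_-$. Since $U$ does not depend on the choice of $n$, it is convex in each variable, and its right derivatives $g_\pm$ are nondecreasing in both variables. In particular they are continuous almost everywhere.

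The key claim is that there is a $\delta>0$ such that, at every interior point where $g_+$ and $g_-$ are continuous,

$$g_--g_+\in\{0\}\cup[\delta,\infty).\tag{8}$$

*The derivative in terms of cavity fields.* Fix such a point $z$. Take $m=\lfloor zN\rfloor$, and $n$ with $\lim n_\pm/N>z_\pm$. Given the realized data $(G_m,Y)$, let $\Gamma_\pm$ be the relative entropy of the next junction of type $\pm$ with respect to a uniform tuple of free slots.

We first show that

$$\Gamma_--\Gamma_+\to g_-(z)-g_+(z)\quad\text{in probability}.\tag{9}$$

The realized entropy of the next junction is $k\ln L+k\ln(1-|z|)-\Gamma_\pm+o(1)$. By subadditivity it is at least $1/r$ times the realized entropy of the next $r=\lfloor\epsilon N\rfloor$ junctions of that type. The latter is the conditional expectation of a difference of log-probabilities. By (5), it is within $o(N)$ of its mean in $L^1$.

On the other hand, the mean entropy of the next junction is at most $1/r$ times the entropy increment due to the preceding $r$. These two bounds involve the forward and backward difference quotients of $U$, which both tend to $g_\pm(z)$ as $\epsilon\to0$. A variable that is bounded below by a constant, and whose mean is at most that constant, equals it. This proves (9).

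Next, any fixed number of random free slots have asymptotically independent spins given the data [10]. Indeed, let $H_t$ be the conditional entropy of the spin at a uniform slot when $t$ spins have been revealed. The total correlation of $r$ uniform slots is then $\sum_{i<r}(H_t-H_{t+i})$. Its average over $t$ telescopes to $O(N^{-1/2})$, and the free slots are a positive fraction of all slots.

Call a sample typical if the following counts are within $N^{2/3}$ of their values under independent sampling: hidden junctions by type and spin, free slots by spin, and plaquettes by spin pattern and by the states of their slots. By the description of $\hat P_n$ after (3), an atypical sample is less probable than any power of $N$.

Given $(G_m,x)$, the hidden junctions form a uniform compatible completion. For a typical sample, the next one therefore has density $(1+o(1))\chi_\pm(x_e)$ with respect to a uniform tuple. Hence $\Gamma_\pm=\mathbb E_e\Lambda(\langle\chi_\pm\rangle)+o(1)$, where $\langle\cdot\rangle$ now denotes conditional expectation given the data.

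Let $\rho$ be the empirical law of $u_j=\langle x_j\rangle$ over the free slots. Its mean tends to zero. For laws of mean zero, use the following notation:

- $\rho*\rho'$ is the law of $(u+u')/(1+uu')$ under the measure $(1+uu')\rho(du)\rho'(du')$;
- $\check\rho$ is the reflection of $\rho$;
- $[\rho]_d$ is its $d$-th moment.

For each half of a junction, write $\prod_j(1\pm u_j)=\zeta(1\pm v)$. Under reweighting by $\zeta$, the variable $v$ has law $\rho^{*\ell}$. By asymptotic independence, $\langle\chi_\pm\rangle=\zeta\zeta'(1\pm vv')+o(1)$. Now use $\mathbb E\zeta v=0$ and $\Lambda(1+y)=y+\sum_{d\ge2}(-y)^d/(d(d-1))$. This gives

$$\Gamma_--\Gamma_+=D(\rho)+o(1),\qquad D(\rho)=2\sum_{d\ge3\ \rm odd}\frac{[\rho^{*\ell}]_d^2}{d(d-1)}.\tag{10}$$

*The cavity equation.* We show that every limit in law of the random measure $\rho$ almost surely satisfies

$$\rho=\text{law of }\theta\mu_1\cdots\mu_{p-1},\qquad\mu_i\text{ independent with law }\nu,$$
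$$\nu=(1-|z|)\,\delta_0+z_+\,\rho^{*(k-1)}+z_-\,\rho^{*(\ell-1)}*\check\rho^{\,*\ell}.\tag{11}$$

Pick a uniform free slot $j$, in a plaquette $a$. Asymptotically, each of the other $p-1$ slots of $a$ is independently free, in a positive junction, or in a negative junction, with probabilities $1-|z|$, $z_+$, $z_-$. These junctions are distinct with high probability. Condition on this pattern, and erase them to obtain $G'$.

The same situation can be generated forwards. Draw $(x,G_{m'})$, where $m'$ is $m$ minus the erased junctions. Choose a uniform plaquette all of whose slots are free. Attach the prescribed junctions to it, completing each with $k-1$ uniform free slots of compatible spins.

In both procedures, the probability of an outcome is that of $(x,G')$ times boundedly many counts and inverse counts. For typical samples each count is deterministic up to a factor $1+o(1)$. The two laws are therefore within $o(1)$ in total variation.

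Given $(G',Y)$, the empty plaquettes not touched by $Y$ are exchangeable, and their spin patterns occur with the frequencies prescribed by $w$. So the spins of $a$ have asymptotically the law $w$, independently of the other chosen slots. Up to $o(1)$ in total variation, we may thus choose those slots uniformly, give them independent spins of means $u$, and reweight by $\prod\chi$.

Joint laws that are close in total variation have conditional means close in $L^1$. A junction containing the slot $i$ of $a$ contributes a factor proportional to $1+x_i\mu_i$, and Bayes' rule gives $u_j=\theta\prod_i\mu_i+o(1)$. The reweighted laws of the $\mu_i$ are the components of $\nu$, computed from the empirical law for $G'$.

One further random free slot is asymptotically independent of all these spins, so its mean is almost unchanged. The empirical laws for $G'$ and $G_m$ are therefore close. Write $\Psi(\rho)$ for the right side of (11). For bounded continuous $f$ and $W$, we have shown that

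$$\mathbb E\Big[W(\rho)\int f\,d(\rho-\Psi(\rho))\Big]\to0 .$$

Choosing $W(\rho)=\int f\,d(\rho-\Psi(\rho))$ proves (11).

*Solutions are symmetric or far from symmetric.* This is a nonlinear form of the stability remark in [2]. Let $\rho$ solve (11), and put $\alpha=\sup_{d\ \rm odd}|[\nu]_d|$. For odd $d$ we have $|[\rho]_d|\le\theta^d\alpha^{p-1}$.

For $|v|<1$, the function

$$u\mapsto(1+uv)\Big(\frac{u+v}{1+uv}\Big)^d$$

is analytic and bounded by $2$ in the unit disc. Its Taylor coefficients are thus at most $2$ in modulus. Replacing one factor $\rho$ by $\check\rho$ in a $*$-product, or conversely, therefore changes any moment by at most $4\theta\alpha^{p-1}/(1-\theta^2)$. Each component of $\nu$ is reflected by $k-1$ such replacements. Hence

$$\alpha\le\frac{2(k-1)\theta}{1-\theta^2}\,\alpha^{p-1}.$$

Since $p\ge3$, either $\alpha=0$ or $\alpha\ge\alpha_0>0$, with $\alpha_0$ independent of $z$. If $\alpha=0$ then $D=0$.

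Conversely, suppose $D=0$. Then $\rho^{*\ell}$ is symmetric. The transform

$$\varphi(t)=\int\sqrt{1-u^2}\,e^{it\,{\rm artanh}\,u}\rho(du)$$

is multiplicative under $*$, so $\varphi^\ell$ is real on the real axis. As $\rho$ is carried by $[-\theta,\theta]$, $\varphi$ is entire, and $\varphi(0)>0$. So $\varphi$ is real near $0$, hence on the whole axis. Then $\rho$ is symmetric and $\alpha=0$.

All the laws $\nu$ are carried by a fixed compact subinterval of $(-1,1)$, so $\alpha$ is continuous in $(\rho,z)$. The solutions with $\alpha\ge\alpha_0$ thus form a compact set, on which $D$ is continuous and positive. Let $\delta$ be its minimum, or $1$ if the set is empty. Now (9), (10) and (11) prove (8).

*The jump cannot occur.* At any interior point $z$, let $g^*_\pm$ be the limit of $g_\pm(z')$ as both coordinates of $z'$ decrease strictly to those of $z$. Approaching through continuity points shows that $g^*$ also satisfies (8).

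With $\mathbf e_\pm$ the unit vectors, the monotonicity of $g_\pm$ and the continuity of $U$ give

$$U(z+\epsilon\mathbf e_+)-U(z)\ge\epsilon g^*_+,$$
$$U(z+\epsilon\mathbf e_+)-U(z+\epsilon\mathbf e_+-\epsilon\mathbf e_-)\le\epsilon\,g_-(z+\epsilon\mathbf e_++\epsilon\mathbf e_-)=\epsilon g^*_-+o(\epsilon).$$

The same holds with the two types exchanged. Fix $\lambda\in(1/(2k),1)$, and put $\psi(t)=\Phi(t,\lambda-t)$. On this line $U-\Phi$ is constant. So at every $t\in(0,\lambda)$, and for both signs of $\epsilon$,

$$\psi(t+\epsilon)\ge\psi(t)-\epsilon D^*(t)-o(|\epsilon|),\qquad D^*(t)=g^*_--g^*_+\in\{0\}\cup[\delta,\infty).\tag{12}$$

Thus $\psi'=-D^*\le0$ almost everywhere. By (7), $\psi$ is constant on $[0,1/(2k)]$.

Suppose that $\psi(\lambda)<\psi(0)$. Choose $b\in(0,\delta)$ with $\psi(\lambda)+b\lambda<\psi(0)$. The function $\psi(t)+bt$ increases initially and ends below its starting value, so it has an interior maximum. There, (12) forces $D^*=b$, which is impossible.

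Hence $\psi$ is constant. Letting $\lambda\to1$ gives $\Phi(1,0)=\Phi(0,1)=K(\beta)$, along every subsequence. Since $Z_F\le Z\le2Z_F$, (4) transfers this limit to $Z_F$. Part (a) is proved.

*The order of the transition.* We first show that $K$ grows linearly. Using $\Lambda(y)\le y^2-y$, the first expectation in (2) is at most $2^{k-1}\theta^4[\nu]_2^{2p-2}$. The subtracted term is

$$\frac{k(p-1)}p\sum_{d\ge2\ \rm even}\frac{\theta^d[\nu]_d^{\,p}}{d(d-1)}\ \ge\ \frac k3\,\theta^2[\nu]_2^{\,p}.$$

So $B>0$ requires $\theta^2[\nu]_2^{p-2}\ge2^{-k}$, and in particular $\beta_K>0$. For $\nu=(\delta_1+\delta_{-1})/2$, $B$ tends to $(k/p-1)\ln2$ as $\theta\to1$, so $\beta_K<\infty$.

Take $\nu$ with $B(\nu,\theta)>0$. Raise $\theta$ to $\theta'$ and multiply every $\mu$ by $y=(\theta/\theta')^{1/(p-1)}$. The first expectation is unchanged, while the $d$-th term of the series is multiplied by $y^d$. Thus $B$ increases by at least $c(\theta'-\theta)$. It follows that $K(\beta)\ge c(\beta-\beta_K)$ for $\beta>\beta_K$. By continuity, $K=0$ for $\beta\le\beta_K$.

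Now take $n=(N,0)$. Jensen's inequality gives $\Delta_F\ge-o(1)$.

If $K=0$, then (a) and (4) show that the event $|\ln Z|\le\epsilon N$ has planted probability tending to one. Its probability under $P_n$ is then at least $N^{-C}e^{-\epsilon N}$. As $\epsilon$ is arbitrary, concentration under $P_n$ forces $\Delta_F\to0$.

If $K>0$, consider the event $|\ln Z+N\Delta_F|\le\epsilon N$. It is typical under $P_n$, so its planted probability is at least $N^{-C}e^{-N(\Delta_F+\epsilon)}$. On this event $\ln Z\le(\epsilon+o(1))N$. Comparing with (4) gives $\Delta_F\ge cK^2-o(1)$, which is the lower bound in (b).

The function $\ln2+(k/p)\ln\cosh\beta-\Delta_F$ is convex in $\beta$, and converges to the paramagnetic expression on $[0,\beta_K]$. Beyond $\beta_K$ it therefore lies, up to $o(1)$, above the paramagnetic tangent at $\beta_K$. Since $(\ln\cosh)''\le1$, the upper bound in (b) follows.

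*Overlaps and lifetime.* For one or two fixed configurations, the spins in the slots are independent samples conditioned on exact totals. This conditioning has probability at least $N^{-C}$. Hence the sum (1) taken at magnetization $q$, and the sum over pairs of zero-magnetization configurations at overlap $q$, have respective means at most

$$N^Ce^{N(-q^2/2+(k/p)\theta|q|^p)},\qquad N^Ce^{N(-q^2/2+(k/p)\theta^2|q|^p)}.\tag{13}$$

Both are at most $N^Ce^{-Nq^2/4}$ for $|q|\le q_0$. For $\beta\le\beta_K$, $Z_F=e^{o(N)}$ with high probability. Markov's inequality then proves the two exponential bounds in (c).

For the last assertion of (c), condition the planted law on $S=0$, an event of probability at least $1/2$. Call $\tau$ the planted configuration. Let $Z_>$ be the part of $Z_F$ whose overlap with $\tau$ exceeds $q_0$ in absolute value. By (13), the remainder has planted mean at most $N^C$. For $\beta>\beta_K$, $Z_F$ is exponentially large by (a), so $\hat{\mathbb E}\ln Z_>\ge-o(N)$.

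The coupling used for (4) applies to $\ln Z_>$ with $\tau$ fixed. It shows that $\ln Z_>$ is concentrated, and that $N^{-1}\hat{\mathbb E}\ln Z_>$ is Lipschitz in $\beta$ up to $o(1)$. So at $\beta_K$ the event $Z_><e^{-\epsilon N}$ has exponentially small planted probability.

The joint law of the hypergraph and a Gibbs sample has density $\mathbb EZ_F/Z_F$ with respect to this planted law. At $\beta_K$ this density is $e^{o(N)}$ with high probability. A typical Gibbs sample therefore has $Z_>/Z_F=e^{-o(N)}$, which completes (c).

Finally, the initial law in (d) is at most the full Gibbs measure divided by the weight of the sector of zero magnetization. This bound is preserved by the dynamics. To reach $\pm q_0$, the magnetization must pass through a value $q$ with $q_0-2/N<|q|\le q_0$. By (13), for a typical hypergraph the probability of being there at any given step is at most $e^{-N(q_0^2/4-\Delta_F-o(1))}$. By (b), this is exponentially small in the stated range of $\beta$. A union bound over the steps proves (d). ∎

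To sum up, the supercooled plaquette ferromagnet has an ideal glass transition at exactly the temperature of the spin glass, without any random coupling. This includes the model $p=3$, $k=4$ of [1,2], and no replica ansatz is assumed.

Several points are not settled here. Below $T_K$ the proof gives $\Delta_F\le\Delta_{SG}+o(1)$ and the quadratic law, but neither equality of the two free energies nor the size of the specific heat jump. It does not show that the coupled-replica order parameter vanishes on the whole range $T>T_K$. Odd connectivities escape the splitting argument, and (d) concerns an equilibrated start and not a quench. Whether a transition of this kind survives for realistic liquids in three dimensions remains open.
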